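\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\chr}{char}

\title{Retract Rationality for Semi-direct Products\\ over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\textit{Mathematics Subject Classification}: Primary 14E08, 12F12, Secondary 12G05, 14C15.}
\footnotetext{\textit{Keywords}: Noether's problem, retract rationality, generic Galois extensions, algebraic tori, unramified cohomology.}}

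\begin{abstract}
\noindent Let $k$ be an infinite field, $G_0$ a finite group, and $q>1$ a power of a prime $p\ne\chr k$. We prove that $k(N\rtimes G_0)$ is retract $k$-rational for every finite $G_0$-module $N$ killed by $q$ if and only if $k(G_0)$ is retract $k$-rational and the $p$-Sylow subgroups of $G_0\times\Gal(k(\zeta_q)/k)$ are cyclic. The ``only if'' part is left open in one situation: $p=2$, $[k(\zeta_q):k]=2$ and $|G_0|\equiv2\pmod 4$. Our sufficient condition contains theorems of Saltman, Jambor and Kang. By its necessity, over a finitely generated field the coprimality hypothesis in Saltman's theorem cannot be dropped for any $G_0$. For each odd $p$ we obtain a split extension of $C_p$ by an abelian $p$-group which has no generic polynomial over $\Q$.
\end{abstract}

\section{Introduction}

Let $k$ be an infinite field and $G$ a finite group. We write $k(G)$ for the field of invariants of the regular representation of $G$ over $k$. Noether's problem is the question whether $k(G)$ is purely transcendental over $k$. We study the following weaker property, which for $k(G)$ amounts to the existence of a generic $G$-polynomial over $k$.

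\begin{defn}[Saltman \cite{Sa2}]
An extension of $k$ is retract $k$-rational if it is the quotient field of a $k$-algebra which is a retract of some ring $k[X_1,\ldots,X_n][1/f]$.
\end{defn}

Our subject is the passage from $k(G_0)$ to $k(N\rtimes G_0)$, where $N$ is abelian.

\begin{defn}
Let $G=N\rtimes G_0$ with $N$ abelian. Denote by $N_p$ the $p$-Sylow subgroup of $N$, and by $H_p$ the kernel of the action of $G_0$ on $N_p$. For a power $q$ of a prime $p\ne\chr k$, put
\[
\Delta_q=\Gal(k(\zeta_q)/k)\subset(\Z/q\Z)^\times .
\]
When $q=\exp(N_p)$, the group $\Delta_q$ acts on $N_p$ by power maps. Let $\Pi_p$ be the subgroup of $\operatorname{Aut}(N_p)$ generated by $G_0/H_p$ and $\Delta_q$.
\end{defn}

Three sufficient conditions are known.

\begin{theorem}\label{known}
Let $G=N\rtimes G_0$ with $N$ abelian of exponent $e$, and let $k(G_0)$ be retract $k$-rational. Then so is $k(G)$ in each of the following cases.

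{\rm (1) (Saltman \cite{Sa1})} $k(N)$ is retract $k$-rational and $\gcd\{|N|,|G_0|\}=1$.

{\rm (2) (Jambor \cite{Ja})} $k(N)$ is retract $k$-rational and $p\nmid[G_0:H_p]$ for all $p\mid e$.

{\rm (3) (Kang \cite[Theorem 1.9]{Ka})} $\zeta_e\in k$ and, for each $p\mid e$, either $p\nmid[G_0:H_p]$ or every Sylow subgroup of $G_0/H_p$ is cyclic.
\end{theorem}

Krashen and Neftin \cite{KN} have since treated direct sums of invariant cyclic groups of odd order, with no assumption on roots of unity.

In the negative direction, Barge \cite{Ba} shows that the unramified Brauer group of $\C(N\rtimes G_0)$ vanishes for all $N$ exactly when the Sylow subgroups of $G_0$ are bicyclic. The machine computations of Hoshi, Kang and Yamasaki \cite{HKY} give groups $C_p^3\rtimes C_p^2$, for $p=3,5,7$, whose invariant fields over $\C$ have unramified classes of degree three. Over fields lacking roots of unity, Demarche \cite{De} and Lucchini Arteche \cite{LA} find unramified Brauer classes for particular $p$-groups.

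We first replace the conditions of Theorem \ref{known} by a single weaker one.

\begin{theorem}\label{suff}
Let $k$ be any infinite field and $G=N\rtimes G_0$ with $N$ abelian. Assume that, for each prime $p\ne\chr k$ dividing $|N|$, the $p$-Sylow subgroups of $\Pi_p$ are cyclic. Then $k(G)$ is retract $k$-rational if and only if $k(G_0)$ is.
\end{theorem}

This contains all of Theorem \ref{known}; for (1) and (2) use Theorem \ref{salt}(2) below. The proof is short. Our main result is that the condition is also necessary, for a prescribed field, group and exponent.

\begin{theorem}\label{main}
Let $k$ be an infinite field, $q>1$ a power of a prime $p\ne\chr k$, and $H$ a normal subgroup of a finite group $G_0$. Exclude the case
\begin{equation}\label{exc}
p=2,\qquad|\Delta_q|=2,\qquad[G_0:H]\equiv2\pmod4 .
\end{equation}
Then the following are equivalent.

{\rm (i)} $k(N\rtimes G_0)$ is retract $k$-rational for every finite $G_0/H$-module $N$ with $qN=0$.

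{\rm (ii)} $k(G_0)$ is retract $k$-rational, and the $p$-Sylow subgroups of $G_0/H\times\Delta_q$ are cyclic.

Moreover, whenever $p=2$ and $|\Delta_q|=2$, there are a cyclic group $G_0$ and a subgroup $H$ of index $2$ such that $k(G_0)$ is retract $k$-rational and {\rm (i)} fails.
\end{theorem}

By the last assertion, the case \eqref{exc} cannot be added to Theorem \ref{suff}. We do not know whether (i) fails for \emph{every} pair $(G_0,H)$ in that case. A typical undecided instance is $k=\Q$, $q=4$, $G_0=C_2$, $H=1$. The following two consequences have no exceptional case.

\begin{theorem}\label{fg}
Let $k$ be an infinite field, finitely generated over its prime field. Let $G_0$ be any finite group and $p\ne\chr k$ any prime dividing $|G_0|$. Then $G_0$ acts on some abelian $p$-group $N$ so that $k(N\rtimes G_0)$ is not retract $k$-rational.
\end{theorem}

\begin{theorem}\label{cp}
For each odd prime $p$ there is a group $G=N\rtimes C_p$ of order $p^{6p-1}$, with $N$ abelian and $p^2N=0$, having the following property. For an infinite field $k$ with $\chr k\ne p$, the field $k(G)$ is retract $k$-rational if and only if $p\nmid[k(\zeta_{p^2}):k]$. In particular, $G$ has no generic polynomial over $\Q$.
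\end{theorem}

Theorem \ref{suff} is proved in Section 2. Section 3 shows how to carry an obstruction from a subgroup of $G_0$ up to $G_0$. Section 4 contains the main construction, an unramified class of degree three in which the cyclotomic character may play the role of a character of $G_0$. Section 5 treats the non-cyclic $2$-groups. The last three theorems are deduced in Section 6.

\medskip\noindent\textbf{Standing notations.}
The absolute Galois group of a field $K$ is $\Gamma_K$. We identify $G$-torsors over $K$ with conjugacy classes of homomorphisms $\Gamma_K\to G$, and denote their set by $H^1(K,G)$. When $p$ is fixed, $H^d(K)$ means $H^d(K,\Q_p/\Z_p(d-1))$. Thus $H^2(K)$ is the $p$-primary part of $\Br(K)$. A character $\eta\in H^1(K)$ is said to split a Brauer class if its cyclic extension does; these are the classes $\eta\cup(h)$ with $h\in K^\times$. A complete field means a field containing $k$ and complete for a discrete valuation trivial on $k$. Its residue maps are denoted by $\partial$.

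\section{Proof of Theorem \ref{suff}}

\begin{theorem}[{Saltman \cite[Theorem 5.3]{Sa1}, \cite[Theorems 3.12 and 4.12]{Sa2}}]\label{salt}
Let $k$ be an infinite field.

{\rm (1)} The following are equivalent: $k(G)$ is retract $k$-rational; every $G$-torsor over the residue field of a local $k$-algebra $R$ lifts to $R$; there is a $G$-torsor over an open subset $U$ of an affine space over $k$ such that every $G$-torsor over a field $K\supset k$ is its fiber at a point of $U(K)$.

{\rm (2)} Let $A$ be abelian, with $2$-Sylow subgroup of exponent $2^r$. Then $k(A)$ is retract $k$-rational if and only if $\chr k=2$ or $k(\zeta_{2^r})/k$ is cyclic.
\end{theorem}

By (1), retract rationality of $k(G)$ survives any extension of $k$, and it passes from $N\rtimes G_0$ to $G_0$.

\begin{theorem}\label{flabby}
{\rm (1) (Colliot-Th\'el\`ene and Sansuc \cite[Lemma 0.6]{CTS})} For a finitely generated module $M$ over a finite group, there is an exact sequence $0\to M_1\to M_2\to M\to0$ with $M_1$ a permutation lattice and $M_2$ a flabby lattice (that is, $\hat H^{-1}(D,M_2)=0$ for all subgroups $D$).

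{\rm (2) (Endo and Miyata \cite[Theorem 1.5]{EM})} A flabby lattice over a cyclic group is a direct summand of a permutation lattice.
\end{theorem}

Flabby resolutions are also the tool of \cite{Ka} and \cite{KN}. We use them one prime at a time, as Scavia \cite{Sc} does for tori.

\begin{proof}[Proof of Theorem \ref{suff}]
Step 1. Assume that $k(G_0)$ is retract $k$-rational. Let $R$ be a local $k$-algebra with residue field $K$, and let $E$ be a $G$-torsor over $K$. We must lift $E$ to $R$. Since $E$ is defined over a finitely generated extension of $k$, we may assume that $R$ is noetherian.

Lift $E/N$ to a $G_0$-torsor $E_0$ over $R$, and let $\tilde N$ be the twist of $N$ by $E_0$. The $G$-torsors lying over $E_0$ correspond to the $\tilde N$-torsors, compatibly with base change. It therefore suffices to prove that
\begin{equation}\label{lift}
H^1(R,\tilde N_p)\to H^1(K,\tilde N_p)
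\end{equation}
is surjective for every $p$.

\medskip
Step 2. Let $p=\chr k$, and let $i$ be the inclusion of the closed point. The kernel of the surjection $\tilde N_p\to i_*i^*\tilde N_p$ is a $p$-primary \'etale sheaf. Its $H^2$ vanishes, because a noetherian affine scheme of characteristic $p$ has $p$-cohomological dimension at most one \cite[X.5.1]{SGA}. So \eqref{lift} is surjective.

\medskip
Step 3. Let $p\ne\chr k$ and $q=\exp(N_p)$. The group $G_0\times\Delta_q$ acts on $\operatorname{Hom}(N_p,\mu_q)$ through a quotient isomorphic to $\Pi_p$. Apply Theorem \ref{flabby}(1) to this $\Pi_p$-module. Twisting by the torsor $E_0\times_k\operatorname{Spec}k(\zeta_q)$ and taking duals, we get an exact sequence
\[
1\to\tilde N_p\to S_2\to S_1\to1
\]
over $R$, where $S_i$ is the torus with character lattice $M_i$.

A $p$-Sylow subgroup of $\Pi_p$ determines an \'etale $K$-algebra of degree prime to $p$. Over this algebra $S_2$ is a direct factor of a quasi-trivial torus, by Theorem \ref{flabby}(2). By Hilbert's Theorem 90 and corestriction, $H^1(K,S_2)$ has no $p$-torsion. Hence $S_1(K)\to H^1(K,\tilde N_p)$ is surjective. Finally, $S_1(R)$ is the unit group of a finite \'etale $R$-algebra, so $S_1(R)\to S_1(K)$ is surjective. This proves that \eqref{lift} is surjective.
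\end{proof}

\section{Some properties of unramified invariants}

Fix a prime $p\ne\chr k$. In this section $\cF$ is one of the functors $K\mapsto H^d(K)$ or $K\mapsto\CH_0(X_K)$ on fields containing $k$, where $X$ is a smooth projective $k$-variety.

\begin{defn}
An invariant of $G$ is a family of maps $u:H^1(K,G)\to\cF(K)$ compatible with field extensions. It is unramified if $\cF=\CH_0(X_{(-)})$, or if $\cF=H^d$ and $\partial u(E)=0$ for all torsors $E$ over complete fields.

Let $N_1$ be a finite module over a group $G_1$. An \emph{obstruction} for $(N_1,G_1)$ is a non-zero unramified invariant of $N_1\rtimes G_1$ which vanishes on all homomorphisms with image in $G_1$.
\end{defn}

The next lemma is standard.

\begin{lemma}\label{vanish}
If $k(G)$ is retract $k$-rational, then an unramified invariant $u$ of $G$ which vanishes on the trivial torsor is zero.
\end{lemma}

\begin{proof}
Let $E$ be a torsor over $K$. Restrict the torsor of Theorem \ref{salt}(1) to a suitable line. We get a torsor $\mathcal E$ over an open subset of $\mathbb A^1_K$ with fiber $E$ at $t=0$ and trivial fiber at $t=1$.

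The element $u(\mathcal E_{K(t)})$ comes from some $\alpha\in\cF(K)$. For $H^d$ this holds because all its residues vanish \cite[Part I, \S9]{GMS}; for $\CH_0$ it follows from homotopy invariance. Over $K((t))$ the torsors $\mathcal E$ and $E$ are isomorphic, and $\cF(K)\to\cF(K((t)))$ is injective by specialization. So $\alpha=u(E)$. The same argument at $t=1$ gives $\alpha=0$.
\end{proof}

\begin{lemma}\label{induce}
Let $G_1\subset G_0$ and $N=\operatorname{Ind}_{G_1}^{G_0}N_1$. If $(N_1,G_1)$ has an obstruction $u$, then $k(N\rtimes G_0)$ is not retract $k$-rational.
\end{lemma}

\begin{proof}
Put $G=N\rtimes G_0$ and $G'=N\rtimes G_1$. The projection of $N=\bigoplus_{gG_1}gN_1$ onto $N_1$ gives a homomorphism $\pi:G'\to N_1\rtimes G_1$. A $G$-torsor $E$ over $K$ is also a $G'$-torsor over $E/G'=\operatorname{Spec}K'$, where $K'$ is an \'etale $K$-algebra. Define
\[
v(E)=\operatorname{cor}_{K'/K}u(\pi_*E).
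\]
Corestriction commutes with base change and with residues. Hence $v$ is an unramified invariant of $G$, and it vanishes on the trivial torsor.

Suppose that $E$ is given by $\rho:\Gamma_K\to N_1\rtimes G_1\subset G$. The factors of $K'$ correspond to the $\Gamma_K$-orbits of the cosets $gG'$, $g\in G_0$. Over such a factor, $\pi_*E$ is given by $\pi(g^{-1}\rho g)$ on the stabilizer of $gG'$. The coset $G'$ is fixed and contributes $u(\rho)$. If $g\notin G_1$, then $\pi$ kills $g^{-1}N_1$; so $\pi(g^{-1}\rho g)$ takes values in $G_1$ and contributes zero. Thus $v(E)=u(\rho)$, and $v\ne0$. Apply Lemma \ref{vanish}.
\end{proof}

Our first obstruction is a variant of the examples in \cite{De,LA}.

\begin{lemma}\label{deg2}
Let $\chr k\neq 2$, and let $r\ge4$ be a power of $2$ with $\zeta_{r/2}\in k$, $\zeta_r\notin k$. Let $a:G_1\to\Z/r\Z$ be a surjective homomorphism, and let $G_1$ act on $N_1=(\Z/r\Z)^2$ by $g(y,z)=(y,z+\frac r2a(g)y)$. Then $(N_1,G_1)$ has an obstruction.
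\end{lemma}

\begin{proof}
Both $a$ and the coordinate $y$ are homomorphisms on $N_1\rtimes G_1$. Write $\bar a,\bar y$ for their reductions modulo $2$. Let $u$ be the invariant $\bar a\cup\bar y\in\Br(K)$. It vanishes on homomorphisms into $G_1$.

Let $\psi$ be the character of $k(\zeta_r)/k$. Given $\Gamma_K\to G_1$, a character $y\in H^1(K,\Z/r\Z)$ lifts to $H^1(K,N_1)$ if and only if $\bar a\cup\bar y$ lies in the kernel of $H^2(K,\Z/2\Z)\to H^2(K,\Z/r\Z)$. Now $\Z/r\Z$ and $\mu_r$ are both extensions of $\mu_{r/2}$ by $\mu_2$. Their connecting maps on $H^1(K,\mu_{r/2})$ differ by the cup product with $\psi$, and that of $\mu_r$ is zero by Kummer theory. So the kernel consists of the classes split by $\psi$.

Let $K$ be complete. If $\zeta_r\in K$, then $u=0$ over $K$. If $\zeta_r\notin K$, then $K$ has no totally ramified cyclic extension of degree $r$. In that case $\bar a$ and $\bar y$ are unramified, and so is $u$.

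It remains to see that $u\ne0$. Take the generic $(G_1\times\Z/r\Z)$-torsor of the sum of the two regular representations, and let $F$ be its base field. Then $\bar kF=\bar k(G_1)(t_1,\ldots,t_r)$ with $\bar y=(t_1)$. The residue at $t_1=0$ shows that $\bar a\cup\bar y\ne0$ over $F$. Let $K$ be the function field of a Severi--Brauer variety of the class $\bar a\cup\bar y+\psi\cup(t)$ over $F(t)$. Over $K$ the character $y$ lifts. By Amitsur's theorem, the kernel of $\Br(F(t))\to\Br(K)$ is generated by that class. Since $\psi\cup(t)\ne0$, the class $\bar a\cup\bar y$ stays non-zero over $K$.
\end{proof}

\section{The torus method}

\begin{defn}\label{torus}
Let $m>1$ be a power of $p$ and $\Pi=\Z/m\Z\times\Z/p\Z$. Let $\chi,\psi:\Pi\to\Q_p/\Z_p$ be the characters of orders $m$ and $p$ given by the two projections. Put
\[
\Sigma=\{\chi\}\cup\{\psi+j\chi:0\le j<m\},\qquad
M=\bigoplus_{\eta\in\Sigma}\Z[\Pi/\Ker\eta],\qquad L=M/\Z s,
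\]
where $s$ is the sum of the permutation basis of $M$. For $\rho:\Gamma_K\to\Pi$, let $T_\rho$ be the $K$-torus with cocharacter lattice $L$. Its character lattice is $M^0=\Ker(\varepsilon)$, where $\varepsilon:M\to\Z$ is the sum of the coordinates. We write $\eta$ also for $\eta\circ\rho$.
\end{defn}

The torus $T_\rho$ is the quotient of a quasi-trivial torus by $\mathbb G_m$. The connecting map therefore identifies $H^1(K,T_\rho)$ with
\[
\Br(\rho):=\{Q\in\Br(K):Q\text{ is split by every }\eta\in\Sigma\}.
\]
This group is killed by $p$, since $\psi\in\Sigma$. The abelian group $\Pi$ acts on $T_\rho$. It acts trivially on $\Br(\rho)$, because it fixes $s$.

For $Q_1,Q_2\in\Br(\rho)$, write $Q_i=\chi\cup(h_i)$ and define
\[
\gamma(Q_1,Q_2)=\chi\cup(h_1)\cup(h_2)\in H^3(K).
\]
This equals $Q_1\cup(h_2)$ and also $-Q_2\cup(h_1)$, so it depends only on $Q_1$ and $Q_2$. We will show that $\gamma$ is non-zero when $m>2$, and that it is unramified in our situation. The use of such symbols goes back to Colliot-Th\'el\`ene and Ojanguren \cite{CTO}; a related pairing for tori is studied by Merkurjev \cite{Me}.

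\begin{theorem}[{Blinstein and Merkurjev \cite[Theorem B, Appendix A]{BM}}]\label{bm}
Let $T$ be a torus over $F$, with character lattice $\hat T$ and dual torus $T^\circ$. There is an exact sequence, natural in $T$,
\[
H^1(F,T^\circ)\to\operatorname{Inv}^3(T,\Q/\Z(2))_{\rm norm}\to S^2(\hat T)^{\Gamma_F}/\Dec .
\]
The middle term is the group of invariants $H^1(K,T)\to H^3(K,\Q/\Z(2))$, $K\supset F$, sending $0$ to $0$. The first map is given by the cup product. The subgroup $\Dec$ is generated by the products of two invariant characters and by the elements $\sum_{i<j}\sigma_ix\cdot\sigma_jx$, where $x$ is fixed by an open subgroup $D$ and the $\sigma_i$ represent $\Gamma_F/D$.
\end{theorem}

Let $\Tr(\hat T)\subset(\hat T\otimes\hat T)^{\Gamma_F}$ be generated by the traces $\tr_D(x\otimes y)=\sum_i\sigma_ix\otimes\sigma_iy$, where $D$ is open and $x,y\in\hat T^D$. For the torus $T\times T$, the mixed term of the generator attached to $(x,y)$ is $\tr_Dx\otimes\tr_Dy-\tr_D(x\otimes y)$. Hence
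\[
\Dec(\hat T\oplus\hat T)=\Dec(\hat T)\oplus\Tr(\hat T)\oplus\Dec(\hat T).
\]
Call an invariant of $T\times T$ \emph{mixed} if it vanishes whenever one argument is zero. Cup product invariants are additive, so a mixed one is zero. Theorem \ref{bm} thus gives an injection, natural in $T$,
\begin{equation}\label{theta}
\theta:\{\text{mixed invariants of }T\times T\}\hookrightarrow(\hat T\otimes\hat T)^{\Gamma_F}/\Tr(\hat T).
\end{equation}

\begin{lemma}\label{nonzero}
Assume that $m>2$ and that $\rho:\Gamma_F\to\Pi$ is surjective. Then $\gamma(Q_1,Q_2)\ne0$ for some field $K\supset F$ and some $Q_1,Q_2\in H^1(K,T_\rho)$.
\end{lemma}

\begin{proof}
Step 1. Put $D_0=\Ker\chi$ and $C=\Pi/D_0=\Z/m\Z$. Let $I\subset\Z[C]$ be the augmentation ideal, and $T_0$ the torus with character lattice $I$. The group $H^1(K,T_0)$ consists of the Brauer classes split by $\chi$. The formula for $\gamma$ defines a mixed invariant $\gamma_0$ of $T_0\times T_0$, and $\gamma$ is its pull-back under the map $T_\rho\to T_0$ given by $I\subset M^0$.

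Taking $h_1,h_2$ to be variables, we see from the residues that $\gamma_0$ has order $m$. The target of \eqref{theta} for $T_0$ is a quotient of $\hat H^0(C,I\otimes I)\simeq\hat H^{-2}(C,\Z)$, which has order $m$. So $\theta(\gamma_0)$ generates it. By naturality, it suffices to find an element of $(I\otimes I)^C$ which is not in $\Tr(M^0)$.

\medskip
Step 2. The group $(\Z[C]\otimes\Z[C])^C$ has the basis
\[
w_c=\sum_{g\in C}[g]\otimes[g+c]\qquad(c\in C).
\]
Define a homomorphism $d$ from it to $\Z/p\Z$ by $d(w_c)=c\bmod p$. Write $x\mapsto x_0$ for the projection of $M$ onto the summand $\Z[C]$ of index $\chi$. Using this projection in both factors, we regard $d$ as a map on $(M^0\otimes M^0)^\Pi$. The element $w_1-w_0$ lies in $I\otimes I$, and $d(w_1-w_0)=1$.

\medskip
Step 3. We show that $d$ kills $\Tr(M^0)$. It is enough to consider $\tr_D(x\otimes y)$ with $D\subset\Pi$ and $x,y\in(M^0)^D$. Note that $|D_0|=p$.

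If $D_0\not\subset D$, then $\tr_D(x_0\otimes y_0)=p\,\tr_{D+D_0}(x_0\otimes y_0)$, which is killed by $d$.

If $D\supsetneq D_0$, then $\tr_D(x_0\otimes y_0)$ is an integral combination of sums $\sum_cw_c$, where $c$ runs over a coset of the non-zero subgroup $D/D_0$ of $C$. The elements of this subgroup add up to $0$ if $p$ is odd, and to $m/2$ if $p=2$. As $m>2$, the sum of each coset is divisible by $p$.

Finally, let $D=D_0$. This group acts freely on $\Pi/\Ker\eta$ for each $\eta\in\Sigma\setminus\{\chi\}$. So the coordinates of $x$ outside $\Z[C]$ have a sum divisible by $p$. Since $\varepsilon(x)=0$, we get $p\mid\varepsilon(x_0)$, and likewise $p\mid\varepsilon(y_0)$. Writing $x_0=\sum a_g[g]$ and $y_0=\sum b_h[h]$, we find
\[
d(\tr_D(x\otimes y))=\sum_{g,h}a_gb_h(h-g)=\varepsilon(x_0)\sum_hb_hh-\varepsilon(y_0)\sum_ga_gg=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{local}
Let $K$ be a complete field and $\rho:\Gamma_K\to\Pi$. At least one of the following holds.

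{\rm (a)} All elements of $\Br(\rho)$, and all values of $\gamma$ on them, are unramified.

{\rm (b)} $\rho$ is ramified, its image is not cyclic, and $|\Br(\rho)|\le p$.
\end{lemma}

\begin{proof}
If some $\eta\in\Sigma$ is trivial over $K$, then $\Br(\rho)=0$. Assume the contrary. Let $\chi'$ be a multiple of $\chi$ which has order $p$ over $K$. Then $\psi$ and $\psi+\chi'$ belong to $\Sigma$, and they are independent characters of order $p$ over $K$. Recall that $\partial Q\in\langle\eta\rangle$ if $Q$ is split by an unramified character $\eta$.

Suppose that $\psi$ and $\psi+\chi'$ are both unramified. For $Q\in\Br(\rho)$ we have $\partial Q\in\langle\psi\rangle\cap\langle\psi+\chi'\rangle=0$. Being unramified and split by $\chi$, the class $Q$ is split by the maximal unramified subextension of the field of $\chi$. This is the field of $e\chi$, where $e$ is the ramification index. Hence $Q=e\chi\cup(h)=\chi\cup(h^e)$ for a unit $h$. Thus each $\gamma(Q_1,Q_2)$ is the product of an unramified class and a unit, and (a) holds.

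Suppose now that one of the two characters is ramified. Its field is totally ramified, so it splits no non-zero unramified class. Hence $\partial$ is injective on $\Br(\rho)$. On the other hand, some $\eta\in\Sigma$ is unramified. Indeed, the image of inertia in $\Pi$ is cyclic; if $\chi$ is non-trivial on it, then $\psi$ agrees there with a multiple of $\chi$. So $\Br(\rho)$ embeds into the $p$-torsion of $\langle\eta\rangle$, and (b) holds.
\end{proof}

We now pass from the torus to a finite group. The difficulty is that the Galois group acts on the torsion of $T_\rho$ through the roots of unity as well as through $\Pi$. We choose a subgroup on which the two cyclotomic actions cancel.

\begin{defn}\label{module}
Let $q>1$ be a power of $p$. Suppose that $\Pi$ is identified with $P_1\times\Delta_q$, where either $\Delta_q=1$, or $P_1$ and $\Delta_q$ are the two factors of $\Pi$ in some order. Let $G_1\to P_1$ be a surjective homomorphism and $\delta$ a generator of $\Delta_q$. Suppose that $c>1$ is an integer with
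\begin{equation}\label{cond}
\delta(\zeta_q)=\zeta_q^c,\qquad c^{|\Delta_q|}\not\equiv1\pmod{pq}.
\end{equation}
Define
\[
N_1=\{x\in L/qL:c\,\delta x=x\},
\]
with $G_1$ acting through $P_1$. For $K\supset k$ and $\rho_1:\Gamma_K\to G_1$, let $\rho:\Gamma_K\to P_1\times\Delta_q$ be given by $\rho_1$ and the cyclotomic character.
\end{defn}

\begin{lemma}\label{onto}
The twist of $N_1$ by $\rho_1$ is a $K$-subgroup of $T_\rho$, and the induced map $H^1(K,N_1)\to\Br(\rho)$ is surjective.
\end{lemma}

\begin{proof}
The endomorphism $c\delta-1$ of $T_\rho$ is an isogeny whose kernel is killed by $c^{|\Delta_q|}-1$. By \eqref{cond}, the $p$-primary part of the kernel is killed by $q$. It is therefore the subgroup $N_1\otimes\mu_q$ of $L\otimes\mu_q$, which we identify with $N_1$ by means of $\zeta_q$. An element of $\Gamma_K$ with image $(g,\delta^i)$ acts on $L\otimes\mu_q$ by $g(c\delta)^i$, hence on this subgroup by $g$. This is the first assertion.

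Since $\delta$ has $p$-power order, $c\equiv1\pmod p$. So $c\delta-1$ acts on $H^1(K,T_\rho)=\Br(\rho)$ as $c-1$, that is, as zero. Every class thus comes from the flat cohomology of the kernel. Being $p$-torsion, it comes from the $p$-primary part.
\end{proof}

A homomorphism $\Gamma_K\to N_1^n\rtimes G_1$ consists of a homomorphism $\rho_1$ and $n$ cocycles with values in $N_1$. It determines classes $Q_1,\ldots,Q_n\in\Br(\rho)$. These do not change under conjugation, because $\Pi$ acts trivially on $\Br(\rho)$. So the $Q_i$ are invariants of $N_1^n\rtimes G_1$, and they vanish on homomorphisms into $G_1$.

\begin{theorem}\label{deg3}
In Definition \ref{module}, assume that $m>2$, that $\Br(k)=0$, and that $\Delta_q\ne1$ if $p=2$. Then $\gamma(Q_1,Q_2)$ is an obstruction for $(N_1^2,G_1)$.
\end{theorem}

\begin{proof}
For the generic $G_1$-torsor over $F=k(G_1)$, the map $\rho$ is surjective, since a purely transcendental extension of $k$ is linearly disjoint from $k(\zeta_q)$. By Lemmas \ref{nonzero} and \ref{onto}, the invariant is non-zero.

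To see that it is unramified, we need only consider case (b) of Lemma \ref{local}. Let $Q=\chi\cup(h)$ generate $\Br(\rho)$. Then $\gamma(Q_1,Q_2)$ is a multiple of $\chi\cup(h)\cup(h)=Q\cup(-1)$. This is zero if $p$ is odd. If $p=2$, one of $\chi,\psi$, call it $\eta$, comes from $k$. Write $Q=\eta\cup(h')$. Since $\eta\cup(-1)\in\Br(k)=0$, we get $Q\cup(-1)=0$ again.
\end{proof}

\section{Quotients of order four}

Lemma \ref{nonzero} does not apply when $m=2$. In this section $k$ is algebraically closed with $\chr k\ne2$, and we use zero-cycles in place of $\gamma$. We fix a compatible system of roots of unity and omit Tate twists.

Let $W$ be a $2$-group. Choose a faithful representation $V$ such that the locus $V^0$ where $W$ acts freely has complement of codimension at least two. Put $X^0=V^0/W$. For particular resolutions of Klein four quotients with torsion-free $K_0$, compare Lin, Zhang and Zhang \cite{LZZ}.

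\begin{lemma}\label{model}
There is a smooth projective variety $X\supset X^0$ such that $X\setminus X^0$ is a simple normal crossing divisor and $K_0(X)$ is torsion-free.
\end{lemma}

\begin{proof}
Step 1. Start with $G=W$ acting on $Y=\mathbb P(V\oplus k)$, with the hyperplane at infinity as boundary. Choose a central involution $z\in G$. Let $Y'$ be the blow-up of $Y$ along the fixed locus $Y^z$, and add the preimage of $Y^z$ to the boundary. Replace $(G,Y)$ by $(G/\langle z\rangle,Y'/\langle z\rangle)$. Repeat until the group is trivial, and call the result $X$.

At each stage $Y$ is smooth, and the boundary is a normal crossing union of smooth $G$-stable divisors. Indeed, at a fixed point of $z$ we can choose parameters $t_i$ which are eigenvectors of $z$ and include equations of these divisors. If $t_1,\ldots,t_r$ are the ones with eigenvalue $-1$, a typical chart of $Y'/\langle z\rangle$ has coordinates $t_1^2,t_2/t_1,\ldots,t_r/t_1,t_{r+1},\ldots$, and the new boundary divisors are coordinate hyperplanes. The complement of the final boundary is $X^0$.

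\medskip
Step 2. We show that the following property holds at every stage; at the last stage it proves the lemma.
\begin{quote}
(T) If $J,D\subset G$ and $J$ normalizes $D$, then the equivariant Grothendieck group $K_0^J(Y^D)$ is torsion-free.
\end{quote}
We use the equivariant projective bundle and blow-up formulas; see \cite{BS}. A point satisfies (T). If $Y$ satisfies (T) and $\mathcal E$ is a $G$-bundle on $Y$, then $\mathbb P(\mathcal E)^D$ is the disjoint union of the $\mathbb P(\mathcal E_\lambda)$, where $\mathcal E_\lambda$ is the eigenbundle on $Y^D$ of a character $\lambda:D\to k^\times$. The projective bundle formula, applied to the stabilizers of the $\lambda$ in $J$, gives (T) for $\mathbb P(\mathcal E)$. This covers the first stage.

If $Y$ satisfies (T), so does $Y^z$, and hence so does $\mathbb P(\mathcal N)$, where $\mathcal N$ is the normal bundle of $Y^z$. Now $(Y')^D$ is the disjoint union of the blow-up of $Y^D$ along $(Y^z)^D$ and the $\mathbb P(\mathcal N_\lambda)$ with $\lambda\ne1$. The blow-up formula gives (T) for $Y'$.

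\medskip
Step 3. Let $\pi:Y'\to\bar Y=Y'/\langle z\rangle$ be the quotient map. Let $D$ and $J$ contain $z$, and let $Z$ be a component of $\bar Y^D$. We may assume that $J$ stabilizes $Z$. The reduced preimage $Z'$ of $Z$ is $Z_1\cup zZ_1$ with $Z_1$ irreducible. Let $D_1$ be the pointwise stabilizer of $Z_1$ in $D$. It is also that of $zZ_1$, so $J$ normalizes it.

Each element of $D$ acts at the generic point of $Z_1$ as $1$ or $z$, so $D=D_1\langle z\rangle$. Hence $\pi$ maps $(Y')^{D_1}$ into $\bar Y^D$, and $Z'$ is a union of components of $(Y')^{D_1}$. Thus $K_0^J(Z')$ is torsion-free. Since $\chr k\ne2$, we have $Z=Z'/\langle z\rangle$, and the map $\pi^*:K_0^{J/\langle z\rangle}(Z)\to K_0^J(Z')$ has the left inverse $\mathcal E\mapsto(\pi_*\mathcal E)^z$. This proves (T) for $\bar Y$.
\end{proof}

Let $E$ be a $W$-torsor over $K\supset k$. The $K$-points of $X^0$ with fiber $E$ are the images of the $K$-points of the twist of $V^0$ by $E$. This twist is a non-empty open subset of an affine space. So these points exist, and they all have the same class $[E]\in\CH_0(X_K)$. Put $u_W(E)=[E]-[E_{\rm triv}]$. This is an invariant of $W$.

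The next argument is of the kind used by Benoist and Ottem \cite{BO} for the strong coniveau filtration.

\begin{lemma}\label{chow}
If $u_W=0$, then $\CH^2(X)$ has no $2$-torsion.
\end{lemma}

\begin{proof}
Applied to the generic torsor, the hypothesis says that the generic point of $X$ is rationally equivalent over $k(X)$ to a point $x\in X(k)$. So the diagonal is rationally equivalent to $X\times x+\sum n_jZ_j$, where the image $D_j$ of $Z_j$ in the first factor is a proper subvariety. By Gabber's theorem \cite[Theorem 2.1]{IT}, there is a smooth projective $\tilde D_j$ with a generically finite surjection onto $D_j$ of odd degree. Let $i_j:\tilde D_j\to X$ be the resulting map. An odd multiple of $Z_j$ is the image of a cycle on $\tilde D_j\times X$.

Let $\xi\in\CH^2(X)$ with $2\xi=0$. Apply these correspondences to $\xi$, from the second factor to the first. The term $X\times x$ gives zero, and $\CH^0$ is torsion-free. We obtain $\xi=\sum i_{j*}c_1(\mathcal L_j)$, where only divisors $D_j$ occur and each $\mathcal L_j\in\operatorname{Pic}(\tilde D_j)$ has finite order. The class $1-[\mathcal L_j^{-1}]$ has zero Chern character, so it is torsion in $K_0(\tilde D_j)$. Therefore $\sum i_{j*}(1-[\mathcal L_j^{-1}])=0$ in $K_0(X)$. The second Chern class of this sum is $-\xi$ \cite[Examples 15.1.5 and 15.3.6]{Fu}. Hence $\xi=0$.
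\end{proof}

A class $\beta\in H^2(W,\Q_2/\Z_2)$ has a commutator pairing: for commuting $g,h\in W$, let $\beta(g,h)$ be the commutator of their lifts in the central extension defined by $\beta$. We regard $\Z/2\Z$ as a subgroup of $\Q_2/\Z_2$.

\begin{lemma}\label{pairing}
Assume that $u_W=0$. Let $f$ be a symmetric, conjugation invariant function from the commuting pairs in $W$ to $\Z/2\Z$. Suppose that each $f(g,\cdot)$ is a homomorphism on the centralizer of $g$, and that $f(g,g)=0$. Then $f$ is the commutator pairing of a class in $H^2(W,\Q_2/\Z_2)$.
\end{lemma}

\begin{proof}
Consider the complex of residue maps
\[
H^2(k(X))\to\bigoplus_{\operatorname{codim}x=1}H^1(k(x))\to\bigoplus_{\operatorname{codim}x=2}\Q_2/\Z_2 .
\]
By theorems of Bloch and Merkurjev--Suslin, its homology is an extension of the $2$-primary torsion of $\CH^2(X)$ by $H^1(X,\mathcal K_2)\otimes\Q_2/\Z_2$; see \cite[\S1]{CSS}. The latter group vanishes for a smooth projective variety over an algebraically closed field \cite[Theorem 2.2]{CTR}. By Lemma \ref{chow}, the complex is exact.

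Let $B_i$ be a component of $B=X\setminus X^0$, and let $g_i\in W$ be the image of the generator of tame inertia along $B_i$. The decomposition group centralizes $g_i$. So $f(g_i,\cdot)$ defines a character $f_{B_i}\in H^1(k(B_i))$. To all other divisors we assign zero.

Let $x$ be a point of $X$, lying on the components $B_1,\ldots,B_r$ with local equations $t_1,\ldots,t_r$. Let $U_x$ be the complement of $B$ in the strict henselization of $X$ at $x$. By Abhyankar's lemma, the pro-$2$ fundamental group of $U_x$ is $\Z_2^r$, and the torsor $V^0\to X^0$ is given on $U_x$ by commuting inertia elements $g_1,\ldots,g_r$. Near $x$ we have $f_{B_i}=\sum_{j\ne i}f(g_i,g_j)(t_j)$. So the residues of $f_{B_i}$ and $f_{B_j}$ along $B_i\cap B_j$ cancel, and there are no other residues.

By exactness, some $\beta\in H^2(k(X))$ has the assigned residues. It is unramified on $X^0$, so by purity it comes from $H^2(X^0,\Q_2/\Z_2)$. This group equals $H^2(W,\Q_2/\Z_2)$, since $V^0$ has no cohomology in degrees one and two. On $U_x$, the coefficient of $(t_i)\cup(t_j)$ in $\beta$ is $\pm\beta(g_i,g_j)$. Comparing residues gives $\beta(g_i,g_j)=f(g_i,g_j)$. By biadditivity, the two pairings agree on $\langle g_1,\ldots,g_r\rangle$.

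Finally, a commuting pair $(g,h)$ defines a $W$-torsor over $k((s))((t))$, which is the fiber at a point of $X^0$. As $X$ is proper, this point extends to the rank two valuation ring, which is henselian with residue field $k$. So the point factors through some $U_x$. Thus $(g,h)$ is conjugate to a pair in the corresponding group $\langle g_1,\ldots,g_r\rangle$, and $\beta(g,h)=f(g,h)$.
\end{proof}

\begin{theorem}\label{klein}
Let $G_1\to\Pi=(\Z/2\Z)^2$ be surjective. Take $m=q=2$ and $c=3$ in Definition \ref{module}, so that $N_1=L/2L$ has order $2^5$. Then $(N_1^n,G_1)$ has an obstruction for $n=1$ or $n=11$.
\end{theorem}

\begin{proof}
Case 1. No abelian $2$-subgroup of $G_1$ maps onto $\Pi$. We show that $Q_1$ is an obstruction.

Let $K$ be complete, and let $D$ be a $2$-Sylow subgroup of the image of $\rho_1:\Gamma_K\to G_1$. Wild inertia has odd order, and tame inertia is central because $k$ is algebraically closed. So the inertia elements of $D$ are central in $D$. In case (b) of Lemma \ref{local}, one of them and one further element of $D$ would generate an abelian group mapping onto $\Pi$. Hence (a) holds, and $Q_1$ is unramified.

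Take the generic torsor over $F=k(G_1)$. Over $F(x,y,z)$, consider Severi--Brauer varieties of the classes $\chi\cup(x)+\psi\cup(y)$ and $\chi\cup(x)+(\chi+\psi)\cup(z)$. Let $K$ be the function field of their product. Over $K$ we have $\chi\cup(x)\in\Br(\rho)$. The residues at $x,y,z$ show that $\chi\cup(x)$ is not in the span of the two classes, so it is non-zero over $K$ by Amitsur's theorem. By Lemma \ref{onto}, $Q_1\ne0$.

\medskip
Case 2. An abelian $2$-subgroup $A\subset G_1$ maps onto $\Pi$. Put $W=N_1^{11}\rtimes\Pi$, of order $2^{57}$. By Kummer theory, every homomorphism $\Gamma_K\to\Pi$ lifts to $A$. So every $W$-torsor comes from $N_1^{11}\rtimes G_1$. By Lemma \ref{vanish}, applied to $\Pi$, the invariant $u_W$ vanishes on homomorphisms into $\Pi$. It therefore suffices to prove that $u_W\ne0$; its pull-back is then an obstruction.

Identify commuting pairs $(g,h)$ in $W$ with homomorphisms $\Gamma_K\to W$, where $K=k((s))((t))$. Let $f_i(g,h)$ be the value of $Q_i$ in $\Br(K)[2]=\Z/2\Z$. The invariant $Q_i$ is induced by the central extension $(M/2M)\rtimes\Pi$ of the $i$-th quotient $N_1\rtimes\Pi$ of $W$. So $f_i$ is a commutator pairing.

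If $g$ and $h$ do not generate $\Pi$, then $\Br(\rho)=0$ and $f_i(g,h)=0$. Let $\bar g$ be the image of $g$ in $\Pi$. It follows that each homomorphism $f_i(g,\cdot)$ is either zero, or $\bar g\ne0$ and it is the projection to $\Pi/\langle\bar g\rangle=\Z/2\Z$. Consequently every product
\[
f_S=\prod_{i\in S}f_i,\qquad\emptyset\ne S\subset\{1,\ldots,11\},
\]
satisfies the hypotheses on $f$ in Lemma \ref{pairing}.

For $\chi=(s)$ and $\psi=(t)$, the non-zero class $(s)\cup(t)$ lies in $\Br(\rho)$. By Lemma \ref{onto}, the vector $(f_1,\ldots,f_{11})$ takes every value in $(\Z/2\Z)^{11}$. So the $2047$ functions $f_S$ are linearly independent. If $u_W=0$, Lemma \ref{pairing} gives $|H^2(W,\Q_2/\Z_2)|\ge2^{2047}$. But the Schur multiplier of a group of order $2^a$ has order at most $2^{a(a-1)/2}$ by Green's theorem \cite{Gr}, and $57\cdot56/2=1596$. Hence $u_W\ne0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

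\begin{proof}[Proof of Theorem \ref{main}]
The group $\Pi_p$ is a quotient of $G_0/H\times\Delta_q$. So (ii) implies (i) by Theorem \ref{suff}. Conversely, (i) with $N=0$ says that $k(G_0)$ is retract $k$-rational. Assume that the $p$-Sylow subgroups of $G_0/H\times\Delta_q$ are not cyclic and that \eqref{exc} does not hold. We show that (i) fails.

\medskip
Step 1. Let $P$ be a $p$-Sylow subgroup of $G_0/H$, and $G_1$ its preimage in $G_0$. If $H$ acts trivially on a $G_1$-module, it also acts trivially on the induced $G_0$-module. By Lemma \ref{induce} and Theorem \ref{salt}(1), it suffices to find, after any extension of $k$, a $P$-module killed by $q$ which has an obstruction as a $G_1$-module.

Given $\delta\in\Delta_q$, we can extend $k$ so that $\Delta_q=\langle\delta\rangle$ and $\Br(k)=0$. In characteristic zero, pass first to the function field of the conic $x^2+y^2+1=0$. This leaves $\Delta_q$ unchanged, and $k$ is then not formally real. Next pass to the fixed field of an automorphism of $\bar k/k$ lifting $\delta$. This field is perfect. Its absolute Galois group is procyclic, and torsion-free by the Artin--Schreier theorem. So its Brauer group is zero.

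\medskip
Step 2. Suppose that $P$ is not cyclic. Then it maps onto $(\Z/p\Z)^2$. Replace $k$ by $\bar k$ and $q$ by $p$. For odd $p$, apply Theorem \ref{deg3} with $m=p$ and $c=1+p$. For $p=2$, apply Theorem \ref{klein}.

Suppose that the $p$-Sylow subgroup of $\Delta_q$ is not cyclic. Then $p=2$, and $k(C_q)$ is not retract $k$-rational by Theorem \ref{salt}(2). Neither is $k(C_q\times G_0)$, so (i) fails.

From now on, $P$ and the $p$-Sylow subgroup of $\Delta_q$ are cyclic and non-trivial.

\medskip
Step 3. Let $p$ be odd. Then $p^2\mid q$, and $\Delta_q$ contains the element $\delta$ of order $p$ given by $c=1+q/p$. Since $c^p\equiv1+q\pmod{pq}$, condition \eqref{cond} holds after the extension of Step 1. Apply Theorem \ref{deg3} with $m=p$, taking for $P_1$ the quotient of $P$ of order $p$.

\medskip
Step 4. Let $p=2$ and $|\Delta_q|\ge4$. Choose $\delta$ of order $4$, represented by $c>1$, and extend $k$ as in Step 1. The integer $c^2$ is $1$ modulo $8$ and has order $2$ modulo $q$. So $c^2\equiv1+q/2\pmod q$, and $c^4-1=(c^2-1)(c^2+1)$ is not divisible by $2q$. Apply Theorem \ref{deg3} with $m=4$ and $|P_1|=2$.

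\medskip
Step 5. Let $p=2$ and $|\Delta_q|=2$. Then $4\mid q$. As \eqref{exc} is excluded, $P$ has a quotient $P_1\simeq\Z/4\Z$. If $\zeta_4\notin k$, apply Lemma \ref{deg2} with $r=4$. If $\zeta_4\in k$, then $q\ge8$ and $\Delta_q$ is generated by $c=1+q/2$. Here $c^2\equiv1+q\pmod{2q}$. Extend $k$ as in Step 1 and apply Theorem \ref{deg3} with $m=4$. This completes the proof of the equivalence.

\medskip
Step 6. For the last assertion, let $r$ be the least power of $2$ with $\zeta_r\notin k$; it divides $q$. Take $G_0=G_1=\Z/r\Z$ and $H=2G_0$. The field $k(G_0)$ is retract $k$-rational by Theorem \ref{salt}(2). The module of Lemma \ref{deg2} is killed by $q$, and $H$ acts trivially on it. So (i) fails by Lemma \ref{induce}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fg}]
The algebraic closure of the prime field in $k$ is a finite field or a number field. So $p^2$ divides $|\Delta_q|$ when $q$ is a large power of $p$. For such $q$ and $H=1$, neither \eqref{exc} nor condition (ii) of Theorem \ref{main} holds.
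\end{proof}

\begin{proof}[Proof of Theorem \ref{cp}]
Take $m=p$ and write $\Pi=C_p\times\langle\delta\rangle$. Put
\[
N_1=\{x\in L/p^2L:(1+p)\delta x=x\},\qquad G=N_1^2\rtimes C_p .
\]
This group does not depend on $k$. If $p\nmid|\Delta_{p^2}|$, then $k(G)$ is retract $k$-rational by Theorems \ref{suff} and \ref{salt}(2). Otherwise it is not, by Step 3 above with $q=p^2$.

By the proof of Lemma \ref{onto}, $|N_1|$ is the $p$-part of the determinant of $c\delta-1$ on $L$, where $c=1+p$. On one of the $p+1$ summands of $M$ the element $\delta$ acts trivially, and the determinant is $p^p$. On each of the other $p$ summands it is $\pm(c^p-1)$, with $p$-part $p^2$. On $\Z s$ it is $p$. Hence $|N_1|=p^{3p-1}$ and $|G|=p^{6p-1}$.
\end{proof}

\end{document}
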